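# Bending energy as the second-order Γ-limit of nonlocal perimeters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlocal perimeter is a weighted count of pairs of points, one inside and one outside a set, at a distance of order $a$. For smooth sets it falls short of the perimeter by a term of order $a^2$. We study the variational limit of this deficit for all isotropic non-negative kernels with finite first and third moments. In dimensions two and three, the rescaled deficit plus any positive multiple of the perimeter Γ-converges, on all sets, to the relaxation of a bending energy. In higher dimensions we obtain the Γ-limit at every bounded $C^2$ set, and up to a constant factor at all other sets. As an application, the three-dimensional liquid drop model with critical screening converges to a Canham–Helfrich energy.

## 1. Introduction

Let $X\subseteq\mathbb R^d$ be a set of finite volume. Call its points black and all other points white. The size of its boundary can be measured by counting black–white pairs at a distance of order $a$, with a weight depending on the distance. The result is the *nonlocal perimeter* $P_a(X)$. It occurs as the mean of digital boundary estimators, as heat content, and, with the opposite sign, as the repulsive energy of liquid drop models. As $a\to0$ it converges to the perimeter $P(X)$, both pointwise [5, 9, 10] and in the sense of Γ-convergence [17].

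This paper is about the next term,
$$F_a(X)=a^{-2}\big(P(X)-P_a(X)\big).$$
It governs problems in which the leading term cancels, such as the liquid drop model with critical screening. See [4, 16] for the subcritical regime. For a fixed smooth set, $F_a$ converges to a quadratic curvature integral. This goes back to Kirste and Porod [12]; see [2] for the heat content. In a variational problem, however, the sets change with $a$ and may have structure on all scales, so one needs the Γ-limit.

For certain kernels with heavy tails, second-order Γ-limits are known and are again nonlocal [7, 13, 15]. Chambolle, Novaga, and Pagliari [8] obtain a local limit for strongly convex energies, a class which excludes the perimeter. The closest result is that of Muratov, Novaga, and Simon [14], who obtain the relaxed elastica functional for the Yukawa kernel in the plane. To our knowledge the problem has been open in every dimension $d\ge3$, for every kernel of the kind considered here. It is a nonlocal counterpart of De Giorgi's problem for phase fields, see [18].

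Our view of the deficit as the bias of a weighted count comes from Svane's analysis [20] of local digital estimators. There, the mean of a configuration count with arbitrary weights is written as a boundary integral and expanded by comparing the boundary with its tangent. Linear conditions on the weights remove the lower order terms and leave the curvature. In [20] the set is fixed and smooth. We show that a similar expansion can be carried out for arbitrary sets of finite perimeter. The deficit itself controls the errors, and a duality argument yields the sharp constant.

The main result, Theorem 5.1, is that for $d=2,3$ and $\lambda>0$ the functionals $\lambda P+F_a$ Γ-converge to the lower semicontinuous envelope of
$$\int_{\partial X}\Big(\lambda+c\big((\operatorname{tr}A)^2+2|A|^2\big)\Big)\,d\mathcal H^{d-1}.$$
Here $A$ is the second fundamental form and $c$ is an explicit ratio of moments of the kernel. Theorem 6.1 gives the same limit at all bounded $C^2$ sets in every dimension. For $d\ge4$ and other sets, we determine the limit only up to a constant factor.

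The functionals are introduced in Section 2 and expanded for smooth sets in Section 3. Section 4 contains the expansion for general sets. The two theorems are proved in Sections 5 and 6, and Section 7 applies them to some classical kernels.

## 2. Weighted counts of two-point configurations

Throughout, $d\ge2$, all sets have finite volume $V_d$, and $X_j\to X$ means $V_d(X_j\triangle X)\to0$. We write $B(x,r)$ for the open ball and $\omega_d=\mathcal H^{d-1}(S^{d-1})$. If $X$ has finite perimeter, then $\partial^*X$ is its reduced boundary, $n$ its outer normal, and $\mu$ the restriction of $\mathcal H^{d-1}$ to $\partial^*X$, see [1].

The weights are given by a rotation invariant Borel measure $J$ on $\mathbb R^d\setminus\{0\}$ whose moments $m_i=\int|y|^iJ(dy)$ are finite for $i=1,3$. We normalize by $\int\langle y,\theta\rangle^+J(dy)=1$ for unit vectors $\theta$, that is, $m_1=(d-1)\omega_d/\omega_{d-1}$. Define
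$$P_a(X)=a^{-1}\int V_d\big(X\setminus(X+ay)\big)\,J(dy).$$

Fix $\lambda>0$. Put $G_a=\lambda P+F_a$ on sets of finite perimeter and $G_a=\infty$ otherwise. The lower and upper Γ-limits are
$$G_-(X)=\inf_{X_a\to X}\liminf_{a\to0}G_a(X_a),\qquad G_+(X)=\inf_{X_a\to X}\limsup_{a\to0}G_a(X_a).$$
Both are lower semicontinuous, and Γ-convergence means that they agree.

We first write the deficit as a boundary integral. Identities of this kind are used for particular planar kernels in [14, 15]. Let
$$k(r)=\frac{J(\{|y|>r\})}{\omega_dr^d},\qquad H_z=\{y:\langle y-z,n(z)\rangle\le0\},$$
and note that $k$ is non-increasing. For $z\in\partial^*X$ put
$$\beta(z)=\int_{X\triangle H_z}|\langle y-z,n(z)\rangle|\,k(|y-z|)\,dy,\qquad \nu=\beta\mu .$$

**Lemma 2.1.** *If $X$ has finite perimeter, then $P(X)-P_1(X)=\nu(\mathbb R^d)$.*

*Proof.* Let $\phi$ be a mollification of $1_X$. By the Gauss–Green theorem, for $\theta\in S^{d-1}$,
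$$\int_X\big(\phi(x)-\phi(x-t\theta)\big)dx=\int_0^t\!\int\phi(z-r\theta)\langle\theta,n(z)\rangle\,\mu(dz)\,dr.$$
Integrate over $t\theta$ with respect to $J$. In polar coordinates the right hand side becomes
$$\iint\phi(y)\langle z-y,n(z)\rangle k(|y-z|)\,dy\,\mu(dz).$$
Since $\int|y|k(|y|)dy=m_1$, dominated convergence allows us to replace $\phi$ by $1_X$. The left hand side is then $P_1(X)$. With $1_{H_z}$ in place of $\phi$, the inner integral equals $1$. Subtracting proves the claim, because $1_{H_z}(y)-1_X(y)$ has the sign of $\langle z-y,n(z)\rangle$. ∎

In particular $F_a\ge0$. If $\mu$ and $\nu$ are the measures belonging to $a^{-1}X$, then
$$G_a(X)=\lambda a^{d-1}\mu(\mathbb R^d)+a^{d-3}\nu(\mathbb R^d).\tag{2.1}$$

## 3. Sets with smooth boundary

We write $y=(y',y_d)\in\mathbb R^{d-1}\times\mathbb R$ and $H=\{y_d\le0\}$. For a symmetric form $A$ on $\mathbb R^{d-1}$ let
$$q(A)=\frac18\int_{\mathbb R^{d-1}}A[y',y']^2\,k(|y'|)\,dy'=\frac{m_3}{24(d+1)m_1}\big((\operatorname{tr}A)^2+2|A|^2\big).\tag{3.1}$$
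The second equality holds because the mean of $A[v,v]^2$ over $S^{d-2}$ is $((\operatorname{tr}A)^2+2|A|^2)/(d^2-1)$. For a bounded set with $C^2$ boundary define
$$W(X)=\int_{\partial X}q(A)\,d\mathcal H^{d-1},\qquad G(X)=\lambda P(X)+W(X).$$
Put $G=\infty$ on all other sets, and let $\overline G$ be the lower semicontinuous envelope of $G$.

**Proposition 3.1.** *If $X$ is bounded with $C^2$ boundary, then $F_a(X)\to W(X)$. Consequently $G_+\le\overline G$ on all sets.*

*Proof.* Choose coordinates at $z\in\partial X$ such that $H_z=H$. By (2.1), $F_a(X)$ is the integral over $\partial X$ of
$$a^{-2}\int_{a^{-1}X\triangle H}|y_d|\,k(|y|)\,dy.$$
Let $r$ be a common radius of inner and outer tangent balls. The region $|y|>r/a$ contributes at most $r^{-2}\int_{|y|>r/a}|y|^3k(|y|)dy$, which tends to zero.

In the remaining region, $|y_d|\le a|y'|^2/r$. Substitute $y_d=at$. The integrand is then dominated by $|t|k(|y'|)1_{\{|t|\le|y'|^2/r\}}$, which is integrable. For fixed $y'$, the range of $t$ converges to the interval between $0$ and $-\frac12A[y',y']$. The limit is therefore $q(A)$, and the convergence is bounded in $z$.

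This shows $G_+\le G$, and $G_+$ is lower semicontinuous. ∎

## 4. General sets of finite perimeter

In this section $a=1$ and $\delta\in(0,1)$ is fixed. We shall replace an arbitrary set by a smooth one, except near the points where $\nu$ concentrates, while increasing the energy by at most a factor $1+2\delta$.

Let $J^s$ be the image of $s^{-1}J$ under $y\mapsto sy$. Passing from $(J,\lambda,a)$ to $(J^s,s^2\lambda,a/s)$ multiplies both $G_a$ and $G$ by $s^2$, so it does not affect our theorems. It replaces $k(r)$ by $s^{-d-1}k(r/s)$. Taking $s$ large, we may therefore assume that $k(10)>0$ and that there is a radial $k_0\in C_c^\infty(\mathbb R^{d-1})$ with
$$0\le k_0(y')\le k(|y'|+2),\qquad q\le(1+\delta)q_0,\quad\text{where } q_0(A)=\frac18\int A[y',y']^2k_0(y')\,dy'.$$
Let the support of $k_0$ lie in $\{|y'|<L\}$.

**Proposition 4.1.** *There are constants $C,R,\eta>0$ with the following property. Let $X$ have finite perimeter and put $N=\{x:\nu(B(x,R))>\eta\}$. Then there is a bounded set $X'$ such that, with $\Sigma'=\partial X'\setminus N$:*

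1. *$V_d(X\triangle X')\le CP(X)$.*
2. *For $x\in\Sigma'$, the set $X'\cap B(x,1)$ is the part of the ball below a smooth graph. Its derivatives of each order are bounded independently of $X$ and $x$.*
3. *$\mathcal H^{d-1}(\Sigma')\le(1+2\delta)P(X)$ and $\int_{\Sigma'}q(A)\,d\mathcal H^{d-1}\le(1+2\delta)\nu(\mathbb R^d)$.*

The set $X'$ is constructed in two steps. The first produces a smooth surface, and the second gives the sharp constant. We need three lemmas.

Let $\rho\ge0$ be smooth and radial, with support in $B(0,\frac14)$, integral one, and $\rho(0)>0$. Put
$$u=1_X*\rho,\qquad X_0=\{u>\tfrac12\},\qquad \Sigma=\{u=\tfrac12\}.$$
Then $1_H*\rho(y)=U(y_d)$, where $U$ is non-increasing, $U(0)=\frac12$, and $-U'(0)=c_\rho:=\int\rho(y',0)dy'>0$. Let $\rho_0(y')=\rho(y',0)/c_\rho$.

**Lemma 4.2.**

*(a) For $z\in\partial^*X$, we have $V_d((X\triangle H_z)\cap B(z,10))\le C\beta(z)^{1/2}$.*

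*(b) If $\frac14\le u(x)\le\frac34$, there is $z\in\partial^*X\cap B(x,\frac14)$ with $\beta(z)\le C\nu(B(x,\frac14))$.*

*(c) Suppose $x\in\Sigma$ and $\nu(B(x,\frac14))$ is sufficiently small. Then $\Sigma\cap B(x,7)$ is a piece of one graph over $\partial H_z$, with $z$ as in (b), and $X_0$ lies below it. The $C^m$-norm of the graph is at most $C_m\nu(B(x,\frac14))^{1/2}$ for every $m$.*

*Proof.* For $D\subseteq B(z,10)$, the integral of the distance to $\partial H_z$ over $D$ is at least $V_d(D)^2/C$. Since $k(10)>0$, this gives (a).

In (b), both $X$ and its complement occupy a fixed fraction of $B(x,\frac14)$. The relative isoperimetric inequality gives $\mu(B(x,\frac14))\ge1/C$, and we choose $z$ where $\beta$ does not exceed its mean.

By (a), the function $u(y)-U(\langle y-z,n(z)\rangle)$ has $C^m$-norm at most $C_m\beta(z)^{1/2}$ on $B(z,9)$. Now (c) follows from the implicit function theorem. ∎

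Let $M\ge\max\{L,10\}$. We shall choose $M$ large and then $\eta$ small. Until the end of this section, $C$ is independent of $M$, whereas constants in $O(\cdot)$ may depend on $M$. Put
$$\eta_x=\nu(B(x,10M)),\qquad \Omega=\{x:\eta_x\le\eta\}.$$
Given $x\in\Sigma\cap\Omega$, we use coordinates in which $x=0$ and the tangent half-space of $X_0$ at $x$ is $H$. Let $Z=\{|y'|<8M,\ |y_d|<4\}$, and define the signed height
$$g(y')=\int_{-1}^1(1_X-1_H)(y',t)\,dt.$$

**Lemma 4.3.** *If $\eta$ is small, then $\Sigma\cap Z$ is the graph of a function $h$ which is $O(\eta_x^{1/2})$ in every $C^m$-norm. Moreover,*
$$|D^2h(y')|^2\le C\nu\big(B((y',h(y')),\tfrac14)\big),\tag{4.1}$$
$$V_d(Z\cap(X\triangle H))=O(\eta_x^{1/2}),\qquad \int_{Z\cap(X\triangle H)}|y_d|\,dy=O(\eta_x),\tag{4.2}$$
$$h(y')=g*\rho_0(y')+O(\eta_x)\quad\text{for }|y'|<7M.\tag{4.3}$$

*Proof.* Using Lemma 4.2(c), continue the graph from $x$ in steps of unit length. After $O(1)$ steps it covers $\{|y'|\le9M\}$, so its height and slope remain $O(\eta_x^{1/2})$. The balls of radius $7$ around its points cover $Z$ and contain no other points of $\Sigma$. This proves the first claim and (4.1).

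Cover $Z$ by $O(1)$ of these balls, and let $z$ be the point of Lemma 4.2(b) belonging to one of them. On this ball, $\langle y-z,n(z)\rangle=y_d+O(\eta_x^{1/2})$. Since $X\triangle H\subseteq(X\triangle H_z)\cup(H_z\triangle H)$, Lemma 4.2(a) and $\beta(z)\le C\eta_x$ give (4.2).

Finally, the equation $u(y',h(y'))=\frac12$ reads
$$\tfrac12-U(h(y'))=\int\!\!\int_{-1}^1(1_X-1_H)(v,t)\,\rho(y'-v,\,h(y')-t)\,dt\,dv.$$
The left hand side is $c_\rho h(y')+O(\eta_x)$. By (4.2), replacing $h(y')-t$ by $0$ changes the right hand side by $O(\eta_x)$. This gives (4.3). ∎

Fix a smooth radial probability density on $\mathbb R^{d-1}$ supported in the unit ball, and let $w$ be its rescaling to radius $M$. We also regard $w$ as a function of the radius. Its Lipschitz constant is at most $CM^{-d}$. In the coordinates at $x$, put
$$T=D^2(w*h)(0),\qquad Z_x=\{|z'|<3M,\ |z_d|<1\},$$
$$K(x,z)=\big(w(|z-x|)+C_1M^{-d}\big)1_{Z_x}(z).$$
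The next lemma is the expansion of Section 3 for a non-smooth set.

**Lemma 4.4.** *There is $C_1$, independent of $M$, such that for small $\eta$ and all $x\in\Sigma\cap\Omega$,*
$$q_0(T)\le\int K(x,z)\,\nu(dz)+O(\eta_x^{3/2}),\qquad 1\le\int K(x,z)\,\mu(dz)+O(\eta_x).$$

*Proof.* Let $b(y')=\frac12T[y',y']$. We count black points with the signed weight $k_0b$. For $z\in Z_x$ put
$$\psi(z)=\int k_0(y')\Big(\big(g(z'+y')-z_d\big)b(y')-\tfrac12b(y')^2\Big)dy'.$$
This function is smooth. Both $\psi$ and $\partial_d\psi=-\int k_0b$ are $O(\eta_x^{1/2})$. We claim that
$$n_d(z)\psi(z)\le\big(1+O(\eta_x^{1/2})\big)\beta(z),\qquad z\in\partial^*X\cap Z_x.\tag{4.4}$$

Let $\tau>0$ be a small constant. If $\beta(z)\ge\tau$, then (4.4) follows from the bound on $\psi$.

If $\beta(z)<\tau$, then within $B(z,1)$ the set $X$ is close in volume to both $H_z$ and $H$, by Lemma 4.2(a) and (4.2). For small $\tau$ and $\eta$, it follows that $n_d(z)>0$ and that $\partial H_z$ is the graph of an affine function $\ell$ with $|\ell|<1$ on $\{|y'-z'|\le L\}$.

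Consider the vertical segment $\{y'\}\times(-1,1)$. The integral of $1_X-1_{H_z}$ over it is $g(y')-\ell(y')$. Hence $X\triangle H_z$ has length at least $|g-\ell|$ on one side of $\ell(y')$, and the integral of $|y_d-\ell(y')|$ over this part is at least $\frac12(g-\ell)^2$. Also $k(|y-z|)\ge k_0(y'-z')$ on the segment. Therefore
$$\beta(z)\ge n_d(z)\int k_0(y')\,\tfrac12(g-\ell)^2(z'+y')\,dy'\ge n_d(z)\psi(z).$$
The last step uses $\frac12s^2\ge sb-\frac12b^2$ and the fact that the even weight $k_0b$ annihilates the linear part of $\ell$. This proves (4.4).

Next let $\tilde w=w*\rho_0$. Let $\chi\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal one on $[-\frac12,\frac12]$. Put $\phi(z)=\tilde w(z')\chi(z_d)\psi(z)$. The Gauss–Green theorem gives
$$\int\phi\,n_d\,d\mu=\int\phi(z',0)\,dz'+\int(1_X-1_H)\,\partial_d\phi\,dz.\tag{4.5}$$
For $|z_d|\le\frac12$ we have $\partial_d\phi=-\tilde w\int k_0b$. By (4.2), the part of $X\triangle H$ in $Z_x$ with $|z_d|>\frac12$ has volume $O(\eta_x)$. So the last integral in (4.5) equals $-\int\tilde wg\cdot\int k_0b+O(\eta_x^{3/2})$.

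Write $f=w*h$. By (4.3), $\tilde w*g=f+O(\eta_x)$ on $\{|y'|\le L\}$. Hence
$$\int\phi\,n_d\,d\mu=\int k_0\Big(\big(f-f(0)\big)b-\tfrac12b^2\Big)dy'+O(\eta_x^{3/2}).$$
In the Taylor expansion of $f$, the linear term drops out and the quadratic term is $b$. Since $\frac12\int k_0b^2=q_0(T)$, we get
$$\int\phi\,n_d\,d\mu\ge q_0(T)-C|T|\sup_{|y'|\le L}|D^3f|-O(\eta_x^{3/2}).$$

By (4.1), $\int_{|y'|\le2M}|D^2h|^2\le C\nu(Z_x)$. The Cauchy–Schwarz inequality then gives, on $\{|y'|\le L\}$,
$$|T|\le CM^{(1-d)/2}\nu(Z_x)^{1/2},\qquad |D^3f|\le CM^{-(d+1)/2}\nu(Z_x)^{1/2}.$$
Combining these estimates with (4.4),
$$q_0(T)\le\int_{Z_x}\big(\tilde w(z')+CM^{-d}\big)\nu(dz)+O(\eta_x^{3/2}).$$
On $Z_x$ we have $\tilde w(z')\le w(|z-x|)+CM^{-d}$, so the first inequality follows.

For the second, apply (4.5) with $\psi$ replaced by $1$. Its right hand side is then $1+O(\eta_x)$. ∎

*Proof of Proposition 4.1.* For $x\in\Sigma\cap\Omega$, let $n_0(x)$ be the outer normal of $X_0$, and let $S_x$ be the component of $\Sigma\cap B(x,2M)$ containing $x$. Define
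$$\varphi(x)=\int_{S_x}w(|y-x|)\langle y-x,n_0(x)\rangle\,\mathcal H^{d-1}(dy),\qquad \Phi(x)=x+\varphi(x)n_0(x).$$
In the coordinates at $x$, the same formulas define $\varphi$ and $\Phi$ on the graph of $h$ over $|y'|\le3$. Since $w$ is even with integral one, $\varphi=w*h-h+O(\eta_x)$ there. Thus, in every $C^m$-norm,
$$\Phi(y',h(y'))=\big(y',w*h(y')\big)+O(\eta_x).\tag{4.6}$$

For small $\eta$ we have $|\varphi|<\frac14$. The segments $\{x+tn_0(x):|t|<\frac12\}$, $x\in\Sigma\cap\Omega$, are disjoint, because two segments that meet would start on the same nearly flat graph. On each segment $X_0$ is given by $t<0$. Let $X'$ be obtained from $X_0$ by replacing this condition with $t<\varphi(x)$. The set $X'$ is bounded, since $u$ vanishes at infinity.

Take $R=10M+2$. If $x\notin N$, then $B(x,2)\subseteq\Omega$. Hence $\Sigma'\subseteq\Phi(\Sigma\cap\Omega)$, and statement 2 follows from (4.6). By (4.6) again, $\Phi$ has Jacobian $1+O(\eta)$, and at $\Phi(x)$,
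$$q(A)\le(1+\delta)q_0(T)+O(\eta_x^{3/2}).$$

It remains to integrate Lemma 4.4 over $x$. Fix $z$, and suppose that $z\in Z_{x_1}\cap Z_{x_2}$. The graphs belonging to $x_1$ and $x_2$ both pass within distance $\frac32$ of $z$. By Lemma 4.3 they coincide near $z$, and by continuation $x_2$ lies on the graph belonging to $x_1$. So all $x$ with $K(x,z)\ne0$ lie on one nearly flat graph, within distance $4M$ of $z$. It follows that
$$\int_{\Sigma\cap\Omega}K(x,z)\,\mathcal H^{d-1}(dx)\le1+C/M+O(\eta).$$
Moreover, $\Sigma\cap\Omega$ has bounded area in each unit ball, so Fubini's theorem gives
$$\int_{\Sigma\cap\Omega}\eta_x\,\mathcal H^{d-1}(dx)=O(\nu(\mathbb R^d)).\tag{4.7}$$

Lemma 4.4 now yields
$$\int_{\Sigma'}q(A)\,d\mathcal H^{d-1}\le(1+\delta)\big(1+C/M+O(\eta^{1/2})\big)\nu(\mathbb R^d).$$
It also shows that the areas of $\Sigma\cap\Omega$ and $\Sigma'$ are at most $(1+C/M+O(\eta))P(X)$. Choosing $M$ and then $\eta$ proves statement 3.

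Finally, $V_d(X\triangle X_0)\le2\|u-1_X\|_1\le P(X)$ and $V_d(X_0\triangle X')\le C\mathcal H^{d-1}(\Sigma\cap\Omega)$. This proves statement 1. ∎

## 5. The limit in dimensions two and three

We can now prove the main result.

**Theorem 5.1.** *Let $d\in\{2,3\}$ and $\lambda>0$. Then $G_a$ Γ-converges to $\overline G$ as $a\to0$. That is, $G_-=G_+=\overline G$ on all sets of finite volume.*

In the plane, the exceptional set $N$ of Proposition 4.1 will be empty. In space it need not be, since a neck of width $a$ between two sheets has bounded energy. The following lemma allows us to remove such defects at almost no cost. Its proof uses a logarithmic estimate of Brezis–Gallouët type [6]. Let
$$Q=\{x\in\mathbb R^3:1\le\max(|x'|,|x_3|)\le2\}.$$

**Lemma 5.2.** *Let $S$ be a smooth surface, properly embedded in $\{|x|>R_1\}\subseteq\mathbb R^3$, with bounded curvature. Suppose that $\mathcal H^2(S\cap B(0,r))\le C_0r^2$ for all $r$, and that*
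$$\int_S\Big(|A|^2+\frac{\langle x,n\rangle^2}{|x|^4}\Big)d\mathcal H^2<\infty.$$
*Then for every $\gamma\in(0,1)$ there are arbitrarily large $r$ with the following property. After a rotation, $r^{-1}S\cap Q$ is the union of the graphs of smooth functions $h_1<\dots<h_l$ on $\{1\le|x'|\le2\}$, where $0\le l\le C_0$ and $\|h_m\|_{C^1}+\|D^2h_m\|_{L^2}<\gamma$.*

*Proof.* Let $\epsilon_i$ be the part of the integral coming from $2^{i-2}\le|x|\le2^{i+3}$. Since $\sum\epsilon_i<\infty$, we have $i\epsilon_i\to0$ along a subsequence. We work along this subsequence and put $S_i=2^{-i}S$.

Let $x\in S_i$ with $\frac12\le|x|\le4$. Let $D$ be the largest disc about $x$ in the tangent plane, of radius at most $\frac18$, over which the sheet through $x$ is the graph of a function $h$ with $|\nabla h|\le1$. Then $|D^2h|\le C2^i$ and $\int_D|D^2h|^2\le C\epsilon_i$.

By [11, Lemma 7.16], $\nabla h(y)$ differs from its mean over $D$ by at most $C\int_D|D^2h(v)|\,|v-y|^{-1}dv$. Split this integral at $|v-y|=4^{-i}$ and use the Cauchy–Schwarz inequality on the outer part. Since $\nabla h$ vanishes at the centre, we obtain
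$$|\nabla h|\le s_i:=C\big(2^{-i}+\sqrt{i\epsilon_i}\big)\to0.$$
For large $i$ the graph could thus be extended, unless $D$ has radius $\frac18$. So this is its radius.

On this graph, the function $y\mapsto\langle y,n(y)\rangle$ has oscillation at most $Cs_i$ and $L^2$-norm at most $C\sqrt{\epsilon_i}$. Hence the tangent plane at $x$ passes within $Cs_i$ of the origin.

Pass to a subsequence along which the compact sets of pairs (point, tangent plane), with $\frac12\le|x|\le4$, converge in the Hausdorff sense or are empty. In each limit pair the plane passes through the origin. If a plane occurs with one point of the open shell $\frac12<|x|<4$, then by the graph property it occurs with all of its points in that shell.

Two different planes cannot occur. They would cross inside the shell, and the corresponding graphs would intersect transversally, although $S_i$ is embedded. So after a rotation, the height and the slope of $S_i\cap Q$ over $\{x_3=0\}$ tend to zero uniformly.

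The projection of $S_i\cap Q$ to $\{1\le|x'|\le2\}$ is therefore a finite covering. It is trivial because its sheets are ordered by height. Each sheet has area at least $3\pi$ and $Q\subseteq B(0,3)$, so $l\le C_0$. Finally, $\|D^2h_m\|_{L^2}^2\le C\epsilon_i$. ∎

*Proof of Theorem 5.1.* By Proposition 3.1, it suffices to show $\overline G\le G_-$. Let $a_j\to0$ and $X_j\to X$, and assume that $G_{a_j}(X_j)$ converges to a finite limit. Then $P(X_j)$ is bounded. Fix $\delta$ and apply Proposition 4.1 to $a_j^{-1}X_j$. Denote the resulting objects by $\nu_j$, $N_j$, $X_j'$, and $\Sigma_j'$. Statement 1 gives
$$V_d(X_j\triangle a_jX_j')\le Ca_jP(X_j)\to0.$$

Suppose $d=2$. By (2.1), $\nu_j(\mathbb R^2)\le Ca_j$, so $N_j$ is empty for large $j$. Then $a_jX_j'$ is smooth and $G(a_jX_j')\le(1+2\delta)G_{a_j}(X_j)$. Letting $j\to\infty$ and then $\delta\to0$ proves the claim.

Suppose $d=3$. Now $\nu_j(\mathbb R^3)\le C$. A disjoint family of balls $B(x,R)$ with $x\in N_j$ has at most $C/\eta$ members, so $N_j$ is covered by a bounded number of balls of radius $2R$. Passing to a subsequence and merging balls that stay at bounded distance, we get
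$$N_j\subseteq\bigcup_{i=1}^pB(x_j^i,R_0).$$
Here $p$ and $R_0\ge1$ are fixed, and the mutual distances of the centres tend to infinity. Put $R_1=R_0+1$. We treat each centre in turn and translate it to the origin.

To verify the hypotheses of Lemma 5.2, we use the argument of Simon's monotonicity formula [19]. Let $\zeta$ be a smooth function with values in $[0,1]$ and $|\nabla\zeta|\le2$. Let it vanish on the balls $B(x_j^i,R_0)$ and equal one outside the balls $B(x_j^i,R_1)$. For $r\ge R_1$ put
$$\xi(x)=\frac{x}{\max(r,|x|)^2},\qquad \Theta=\frac1{r^2}1_{\{|x|\le r\}}+\frac{\langle x,n\rangle^2}{|x|^4}1_{\{|x|>r\}}.$$
On $\Sigma_j'$, the tangential divergence of $\xi$ is $2\Theta$ almost everywhere, and $|\langle\xi,n\rangle|\le\Theta^{1/2}$. By statement 2, the area of $\Sigma_j'$ in the support of $\nabla\zeta$ is bounded. The first variation formula for $\zeta\xi$ therefore gives
$$2\int_{\Sigma_j'}\zeta\Theta\le\int_{\Sigma_j'}\zeta\,|\operatorname{tr}A|\,\Theta^{1/2}+C\le\int_{\Sigma_j'}\zeta\Theta+\frac14\int_{\Sigma_j'}(\operatorname{tr}A)^2+C.$$
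By statement 3 and (3.1), $\int_{\Sigma'_j}\zeta\Theta$ is bounded uniformly in $j$ and $r$.

By statement 2, a subsequence of $\Sigma_j'$ converges smoothly and with multiplicity one on compact subsets of $\{|x|>R_1\}$. The limit $S$ is properly embedded, possibly empty. The bounds just obtained and Fatou's lemma show that it satisfies the hypotheses of Lemma 5.2.

Fix a small $\gamma$ and take $r>R_1$ as in that lemma. For large $j$, the set $r^{-1}\Sigma_j'\cap Q$ also consists of graphs $h_1<\dots<h_l$ with the stated bounds. Choose constants $c_1<\dots<c_l$ in $(-\gamma,\gamma)$. Let $\vartheta$ be a fixed smooth function on $\mathbb R^2$ with values in $[0,1]$, equal to $0$ for $|x'|\le\frac54$ and to $1$ for $|x'|\ge\frac74$. The functions
$$\tilde h_m=\vartheta h_m+(1-\vartheta)c_m$$
are smooth on $\{|x'|\le2\}$ and strictly ordered. Their graphs carry total bending energy at most $C\gamma^2$.

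Inside the cylinder $\{\max(|x'|,|x_3|)\le2\}$, replace $r^{-1}X_j'$ by the union of alternate layers between these graphs which agrees with $r^{-1}X'_j$ near the boundary of the cylinder. If $l=0$, this means filling or emptying the cylinder.

For large $j$, the cylinders belonging to different centres are disjoint. After all $p$ replacements we have a bounded smooth set $Y_j$. Since $W$ is scale invariant in $\mathbb R^3$,
$$W(Y_j)\le(1+2\delta)\nu_j(\mathbb R^3)+C\gamma^2,$$
where $C$ is independent of $j$ and $\gamma$. The volume changed and the area added by the replacements are bounded independently of $j$. Thus $a_jY_j\to X$, and by (2.1),
$$\overline G(X)\le\liminf_jG(a_jY_j)\le(1+2\delta)\lim_jG_{a_j}(X_j)+C\gamma^2.$$
Let $\gamma\to0$ and then $\delta\to0$. ∎

## 6. Generalization to higher dimensions

For $d\ge4$ the number of defects need not stay bounded. We can nevertheless identify the limit at smooth sets, as well as the class of sets on which it is finite.

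**Theorem 6.1.** *Let $d\ge2$ and $\lambda>0$.*

*(a) If $X$ is bounded with $C^2$ boundary, then $G_-(X)=G_+(X)=G(X)$.*

*(b) There is $c=c(d,J)>0$ such that $c\,\overline G\le G_-\le G_+\le\overline G$ on all sets.*

We shall use the following result of Bellettini, Dal Maso, and Paolini [3]: on bounded planar sets with $C^2$ boundary, $\int_{\partial X}(1+\kappa^2)d\mathcal H^1$ is lower semicontinuous for $L^1$-convergence. By scaling, $\overline G=G$ on such sets.

*Proof.* (a) The case $d=2$ follows from Theorem 5.1 and [3]. For $d\ge3$ we use planar sections. Equip each affine two-plane $E$ with the normalized kernel whose radial distribution is proportional to that of $J$. This leaves $m_3/m_1$ unchanged. By Fubini's theorem, the invariant measure $dE$ on two-planes can be normalized so that
$$P_a(Y)=\int P_a(Y\cap E)\,dE$$
for all $Y$ and $a$.

The triangle inequality gives $P_{2a}\le P_a$, and $P_a\to P$ on all sets of finite volume [10]. By monotone convergence the same section formula holds for $P$, and hence for $G_a$ on sets of finite perimeter.

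Let $X_j\to X$ and $a_j\to0$, with $G_{a_j}(X_j)$ converging to a finite limit. Along a subsequence, $X_j\cap E\to X\cap E$ for almost all $E$. The planes tangent to $\partial X$ form a $C^1$ image of a manifold of dimension $3d-7$, while the space of planes has dimension $3d-6$. So almost every section is a $C^2$ set. Fatou's lemma and the planar case give
$$\lim_jG_{a_j}(X_j)\ge\int G(X\cap E)\,dE=\lambda P(X)+\frac{m_3}{24m_1}\iint_{\partial X\cap E}\kappa^2\,d\mathcal H^1dE.$$

To evaluate the last integral, fix $z\in\partial X$ and let $E$ pass through $z$ with uniformly random direction. Let $s$ be the length of the projection of $n(z)$ onto this direction, and let $v$ be a unit tangent of the section. Then $v$ is uniform up to sign and independent of $s$, and $s^2$ has the beta distribution with parameters $1$ and $(d-2)/2$.

The coarea formula contributes the factor $s$, and Meusnier's theorem gives $\kappa=A[v,v]/s$. The ratio of the mean of $s^{-1}$ to the mean of $s$ is $d-1$. Therefore
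$$\iint_{\partial X\cap E}\kappa^2\,d\mathcal H^1dE=\frac1{d+1}\int_{\partial X}\big((\operatorname{tr}A)^2+2|A|^2\big)d\mathcal H^{d-1}.$$
Hence $G_-(X)\ge G(X)$. The opposite inequality for $G_+$ is Proposition 3.1.

(b) We use the notation of Section 4 with $\delta=\frac12$. Let $I$ be the set of $\alpha\in\mathbb Z^d$ for which $B(\alpha,d)$ meets the complement of $\Omega$. Each such $\alpha$ satisfies $\nu(B(\alpha,10M+d))>\eta$, so $\#I\le C\nu(\mathbb R^d)$. Choose $\phi\in C_c^\infty(B(0,2d))$ equal to one on $B(0,d)$, and put
$$\tilde u(y)=u(y)+\sum_{\alpha\in I}\phi(y-\alpha)\big(s_\alpha+\langle t_\alpha,y-\alpha\rangle\big),\qquad Y=\{\tilde u>\tfrac12\}.$$
Here the $(s_\alpha,t_\alpha)$ are independent and uniform in a small fixed cube about the origin.

Near $\partial Y\cap\Omega$, the proof of Lemma 4.2(c) applies to $\tilde u$. So this part of $\partial Y$ is smooth, with bounded curvature and bounded area in unit balls.

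In $B(\alpha,d)$, $\alpha\in I$, the boundary is almost surely smooth by Sard's theorem, and $|A|\le C/|\nabla\tilde u|$. The coarea formula in the variable $s_\alpha$ gives
$$\mathbb E\int_{\partial Y\cap B(\alpha,d)}(1+|A|^2)\,d\mathcal H^{d-1}\le C\int_{B(\alpha,d)}\mathbb E\big(|\nabla\tilde u|+|\nabla\tilde u|^{-1}\big)dy\le C.$$
The last bound follows by integrating over $t_\alpha$, since $|t|^{-1}$ is locally integrable in $\mathbb R^d$.

Outside the balls $B(\alpha,2d)$, we have $\partial Y\subseteq\Sigma\cap\Omega$, and (4.1), (4.7), and the area bound in the proof of Proposition 4.1 apply. Thus some realization $Y$ is a bounded smooth set with
$$W(Y)\le C\nu(\mathbb R^d),\qquad P(Y)+V_d(X\triangle Y)\le C\big(P(X)+\nu(\mathbb R^d)\big).$$
Apply this to $a_j^{-1}X_j$, where $X_j\to X$ has bounded energy. By (2.1), the resulting sets satisfy $a_jY_j\to X$ and $\limsup G(a_jY_j)\le C\limsup G_{a_j}(X_j)$. Hence $\overline G\le CG_-$. The remaining inequality is Proposition 3.1. ∎

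We do not know whether $c$ can be taken equal to one when $d\ge4$.

## 7. Some classical kernels

The limit depends on the kernel only through $m_3/m_1$, so particular models are easily compared.

The Yukawa kernel in $\mathbb R^3$ corresponds to $J(dy)=(2\pi|y|)^{-1}e^{-|y|}dy$. It has total mass $2$, and $m_1=4$, $m_3=48$. Writing $\kappa_1,\kappa_2$ for the principal curvatures, Theorem 5.1 takes the following form.

**Corollary 7.1.** *For $\lambda>0$, the screened liquid drop energies*
$$\frac1{a^2}\left((1+\lambda a^2)P(X)+\frac1{2\pi a^3}\int_X\!\int_X\frac{e^{-|x-y|/a}}{|x-y|}\,dx\,dy-\frac2aV_3(X)\right)$$
*Γ-converge, as $a\to0$, to the lower semicontinuous envelope of*
$$\int_{\partial X}\Big(\lambda+\tfrac38(\kappa_1+\kappa_2)^2-\tfrac12\kappa_1\kappa_2\Big)d\mathcal H^2.$$

The corollary remains valid when a positive volume is prescribed, since smooth approximating sets can be dilated by factors tending to one. The volume term is then constant. The limit is a Canham–Helfrich energy without spontaneous curvature, and its last term equals $-\pi\chi(\partial X)$ by the Gauss–Bonnet theorem.

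For the heat kernel at time $t=a^2$, we have $P_a(X)=\sqrt{\pi/t}\int_{\mathbb R^d\setminus X}e^{t\Delta}1_X$ and $m_3/m_1=2(d+1)$. The bending energy is $\frac1{12}\int((\operatorname{tr}A)^2+2|A|^2)$. Theorems 5.1 and 6.1 thus give a variational version of the heat content expansion in [2].

Finally, consider the digital estimator of boundary length that counts horizontal and vertical black–white neighbours, with the Cauchy weights discussed in [20]. On a stationary isotropic lattice its mean is $P_a(X)$, with $J$ uniform on the unit circle. Its bias is exactly $-a^2F_a(X)$, and the corresponding bending energy is $\frac1{24}\int\kappa^2$. Hence, along convergent sequences of sets with bounded perimeter, the bias can be of order $a^2$ only if the limit set has finite relaxed elastica energy.
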